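# Counting polycubes and lattice animals in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every sufficiently high dimension the number of polycubes with $n$ cells is asymptotic to $K\lambda^n n^{-5/2}$, and that the same holds for bond animals. We also prove that the growth constants of polycubes, tree polycubes, lattice trees and bond animals have expansions in $1/d$ to all orders, with factorial error bounds. In particular, the polycube growth constant is $2de-3e-\frac{31e}{48d}+O(d^{-2})$, as conjectured by Barequet, Barequet and Rote.

## 1. Introduction

Let $A_n=A_n(d)$ count, up to translation, one of the following families in $\mathbb Z^d$:

- *polycubes*, or site animals: connected sets of $n$ sites, called cells;
- *tree polycubes*: polycubes with $n$ cells whose induced graph is a tree;
- *bond animals*: connected subgraphs with $n-1$ edges;
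- *lattice trees*: acyclic bond animals with $n-1$ edges.

The growth constant is $\lambda_d=\lim A_n^{1/n}$. The two basic problems are to determine $\lambda_d$ and to find the asymptotics of $A_n$.

### Previous results

For polycubes, Barequet, Barequet and Rote [3] proved $\lambda_d=2de-o(d)$. They conjectured
$$\lambda_d=2de-3e-\frac{31e}{48d}+O(d^{-2}),\tag{1}$$
in agreement with the nonrigorous expansions of Peard and Gaunt [16]. The best bounds, due to Georgakopoulos and Panagiotis [7], are
$$2de-3e-O(1/d)\le\lambda_d\le 2de-\tfrac52e+O(1/\log d).$$
For tree polycubes, Aleksandrowicz and Barequet [1] proved $\lambda_d\sim 2de$. For lattice trees and bond animals, Mejía Miranda and Slade [15] obtained three terms of the $1/d$ expansion. They left open the existence of an expansion to all orders, and the rationality of its coefficients for lattice trees.

Hara and Slade [10] proved $A_n\sim K\lambda_d^nn^{-5/2}$ for lattice trees in high dimensions. For bond animals, the corresponding bounds on generating functions are known [9], now for $d\ge17$ [6]; see [12] for a recent account. The ratios $A_{n+1}/A_n$ converge for site and bond animals [13, 14]. To our knowledge, no asymptotic formula was known for either kind of animal in any dimension $d\geq2$.

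### New results

Put $s=1/(2d)$. There are constants $d_0$ and $C$ such that the following theorems hold for all four families and all $d\ge d_0$.

**Theorem 1.** *As $n\to\infty$,*
$$A_n\sim K_d\,\lambda_d^{\,n}\,n^{-5/2},\qquad\text{where}\quad K_d=\frac{1+O(1/d)}{2d\sqrt{2\pi}}.$$
*The mean square distance between two independent uniform cells (edges, for the bond families) of a uniform member of the family is asymptotic to $K_d'\sqrt n$, where $K'_d=\sqrt{\pi/2}+O(1/d)$.*

**Theorem 2.** *There are real numbers $c_j$, depending only on the family, such that for every $M\ge1$,*
$$\Big|\log\frac{\lambda_d}{2de}-\sum_{j=1}^{M-1}c_js^j\Big|\le C^MM!\,s^M.\tag{2}$$
*Moreover, $p_n(s)=n!\,n^{2-n}s^{n-1}A_n$ is a polynomial in $s$ with $p_n(0)=1$, and*
$$c_j=\lim_{n\to\infty}\tfrac1n[s^j]\log p_n(s).\tag{3}$$
*For polycubes, tree polycubes and lattice trees, every $c_j$ is rational.*

**Corollary 3.** *Conjecture (1) holds. For tree polycubes, $\lambda_d=2de-\frac72e+O(1/d)$.*

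Theorem 1 is new except for lattice trees, and Theorem 2 is new for all four families. Together with the lower bound in [7], Corollary 3 also shows that the site-interfaces of that paper have growth rate $2de-3e+O(1/d)$, as expected there. We do not compute $d_0$. The exponents in Theorem 1 are expected to hold for all $d>8$.

### Method

Section 2 encodes all four families as trees with forbidden paths. The use of a canonical spanning tree goes back to Penrose [17]. Section 3 develops a lace expansion for any such model, following the ideas of [5, 9]. Sections 4 and 5 prove Theorem 2 by expanding in powers of the one-point function, with an exponentially small remainder. This expansion resembles Mayer's virial expansion and the formal expansion of Harris [11]. Bounds of the form (2) were proved for self-avoiding walk by Graham [8]. Section 6 proves Theorem 1 by expanding a second time, an idea from [10], and then using Wiener's lemma.

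Throughout, $d$ is large and $C$ denotes an absolute constant that may change from line to line.

## 2. Trees with forbidden paths

A *tree* is a finite graph-theoretic tree whose vertices have *positions* in $\mathbb Z^d$, with adjacent vertices at neighbouring sites. Distinct vertices may share a position. Trees are considered up to position-preserving isomorphism, and we use the same letter for a vertex and its position.

Write $|T|$ and $\|T\|$ for the numbers of vertices and edges of $T$, and $T[u,v]$ for the path from $u$ to $v$. Each path traces a walk in $\mathbb Z^d$.

A *rule* specifies, in every dimension, a set of *forbidden* walks such that:

- **(R1)** The set is invariant under translation and reversal.
- **(R2)** Every forbidden walk has at least two steps, and its ends are equal or adjacent. Every closed two-step walk is forbidden.
- **(R3)** Whether a walk is forbidden is unchanged by the embeddings $\mathbb Z^d\to\mathbb Z^{d'}$ given by increasing maps of the coordinate axes.

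A tree is *good* if none of its paths traces a forbidden walk. Subtrees of good trees are good. In a good tree, a path is determined by its first vertex and the walk it traces. In particular, good trees have no nontrivial automorphisms.

**Proposition 4.** *For each of the four families there is a rule for which $A_n$ is the number of good trees with $n$ vertices, up to translation.*

*Proof.* For lattice trees, forbid all closed walks of positive length. For tree polycubes, also forbid the self-avoiding walks that have at least three steps and adjacent ends.

Now order the edges of $\mathbb Z^d$ lexicographically by their midpoints. This order is preserved by translations and by the embeddings in (R3). Recall that a spanning tree is the minimum spanning tree if and only if every other edge is the largest edge of the cycle it closes.

For polycubes, forbid all closed walks of positive length. Also forbid a self-avoiding walk with at least three steps and adjacent ends, unless the edge joining its ends exceeds all its edges. The good trees are then exactly the minimum spanning trees of polycubes.

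For bond animals, call a walk going once around a cycle a *loop*. A loop is *proper* if its last step traverses the largest edge of the cycle in the positive direction. Forbid:

- closed two-step walks;
- loops that are proper in neither direction;
- proper loops followed by one more step, and their reversals.

Given an animal, take its minimum spanning tree. For each remaining edge $\{x,x+e_i\}$, attach to $x$ a new leaf with position $x+e_i$. The edges of the resulting tree correspond bijectively to those of the animal. If a path traces a loop, its largest edge lies outside the minimum spanning tree, and so leads to a new leaf. The loop is therefore proper in the direction ending at that leaf, and cannot be continued. Thus the tree is good.

Conversely, let $T$ be good. Call a vertex a *ghost* if it ends a path tracing a proper loop. Ghosts are leaves, and deleting them leaves a tree $T_0$. Positions in $T_0$ are distinct, since a shortest path tracing a closed walk would have a ghost at one end.

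We claim that each ghost $u$ shares its position with some $u_0\in T_0$, and that the edge at $u$ exceeds all other edges of $T[u_0,u]$. Use induction on that edge, and let $T[u',u]$ trace a proper loop. If $u'\in T_0$, we are done. Otherwise $u'$ is a ghost with a smaller edge, and the claim for $u'$ gives the claim for $u$.

Hence each ghost edge maps to a lattice edge outside $T_0$, which is the largest edge of the cycle it closes. Two ghosts cannot give the same lattice edge, since they would have the same neighbour and the same position. So $T$ arises from its image by the construction above. ∎

From now on we fix an arbitrary rule. Only the rationality statement and Corollary 3 use anything beyond (R1)–(R3).

## 3. The lace expansion

### 3.1 Basic inequalities

Give a tree the weight $w(T)=z^{|T|}s^{\|T\|}$. Let $Z(S)$ be the total weight of good trees containing a distinguished copy of the tree $S$. Put $\partial=z\,\frac{d}{dz}$ and
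$$U=\sum_{n\geq1}A_ns^{n-1}z^n,\qquad g=\partial U,\qquad\chi=\partial g,\qquad X=1+\chi .$$
Thus $g$ is $Z$ of a single vertex. Let $z_c$ be the radius of convergence, so that $\lambda_d=1/(sz_c)$. We have $0<z_c<\infty$, because good trees embed in the $2d$-regular tree and straight paths are good.

Let $G(t)$ be the sum of $Z(P)$ over paths $P$ from $0$ to $t$. Then $\sum_tG(t)=\chi$. Write $f\preceq f'$ if $|[z^n]f|\le[z^n]f'$ for all $n$.

An *arm from* a site $a$ is a good path, possibly empty, starting at a neighbour of $a$. Its *tip* is the position of its last vertex, or $a$ if it is empty. Its weight is $Z^\circ(P)=sZ(P)$, or $1$ if it is empty. If an arm $P$ is attached to a vertex of $S$, then cutting the attaching edge gives
$$Z(S\cup P)\preceq Z(S)Z^\circ(P).\tag{4}$$

Let $\tau_n(t)$ be the total weight of $n$-vertex arms from $0$ with tip $t$, and let $\tau=\sum_n\tau_n$. These functions are even by (R1). Let $\delta$ be the unit mass at $0$, and $D(t)=s\mathbf 1_{|t|=1}$. Then
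$$\tau_1=gD,\qquad \tau=\delta+D*G,\qquad\sum_t\tau(t)=X.$$
Every vertex of a good tree containing $S$ is the tip of an arm attached to $S$. Hence (4) gives
$$\tau_{m+n}\preceq\tau_m*\tau_n,\qquad Z(S)\preceq s^{\|S\|}g^{|S|},\qquad\partial Z(S)\preceq|S|\,X\,Z(S).\tag{5}$$

As in [4], it follows that
$$X(z)\to\infty\quad\text{as }z\uparrow z_c.\tag{6}$$
Indeed, (5) gives $\partial X\preceq X\sum_{n,t}n\tau_n(t)\preceq X^3$. The truncation $X_N$ of $X$ at degree $N$ therefore satisfies $\partial X_N\le X_N^3$. For $z<z_c<z'$, this gives $X_N(z)^{-2}\le X_N(z')^{-2}+2\log(z'/z)$. Let $N\to\infty$ and then $z'\downarrow z_c$.

### 3.2 Chains

A *piece at* $a$ is a triple $r=(R,x,y)$, where $R$ is a good tree, $x,y\in R$, and $x$ is positioned next to $a$. Its weight is $sw(R)$, and it *ends* at $y$.

An *obstacle* $\mathcal E$ is any set of walks. The piece *hits* $\mathcal E$ if some path $R[x,v]$ traces a walk in $\mathcal E$. It hits $\mathcal E$ *last* if, in addition, every such path contains $y$.

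Let $\mathcal E(r)$ be the set of walks $\omega$ such that, for some $u\in R$, the walk $R[u,y]$ followed by $\omega$ is forbidden. Attaching a further piece to $R$ at $y$ gives a good tree exactly when that piece does not hit $\mathcal E(r)$.

Let $Y_{a,\mathcal E}(t)$ be $\delta(t-a)$ plus the total weight of pieces at $a$ that end at $t$ and do not hit $\mathcal E$. Then
$$Y_{a,\mathcal E}(t)=\tau(t-a)-\sum_{r=(R,x,y)\text{ hits }\mathcal E\text{ last}}sw(R)\,Y_{y,\mathcal E(r)}(t).\tag{7}$$
To see this, take a piece $(R',x,t)$ that hits $\mathcal E$. Let $y$ be the last vertex of $R'[x,t]$ that lies on all hitting paths. If $y\neq t$, cut the next edge of $R'[x,t]$. This leaves a piece $r$ that hits $\mathcal E$ last, followed either by nothing or by a piece that does not hit $\mathcal E(r)$. The decomposition is a bijection.

A *chain for* $(a,\mathcal E)$ is a sequence of $N\ge0$ pieces $r_j=(R_j,x_j,y_j)$ such that:

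- $r_1$ is a piece at $a$ that hits $\mathcal E$ last;
- $r_{j+1}$ is a piece at $y_j$ that hits $\mathcal E(r_j)$ last.

The chain has sign $(-1)^N$, and its weight is the product of the weights of its pieces. It ends at $y_N$, or at $a$ if $N=0$. Let $\Psi_{a,\mathcal E}(t)$ be the signed weight of chains ending at $t$. Every piece carries a factor $z$, so iterating (7) gives the identity of formal power series
$$Y_{a,\mathcal E}=\Psi_{a,\mathcal E}*\tau.\tag{8}$$

A *full chain* is a good tree $R_0$ with a root $y_0$ at the origin, followed by a nonempty chain for $(0,\mathcal E(R_0,y_0,y_0))$. Its weight includes the factor $w(R_0)$. Let $\Pi(t)$ be the signed weight of full chains ending at $t$. Cutting the first edge of the path in the definition of $G$ and applying (8) gives $G=(g\delta+\Pi)*\tau$. Hence
$$\tau=\delta+D*(g\delta+\Pi)*\tau.\tag{9}$$

### 3.3 Ladders

A *link from* $(a,b)$ is a pair of arms, $P$ from $a$ and $Q$ from $b$, whose tips are equal or adjacent. Its length is $\ell=|P|+|Q|$ and its weight is $Z^\circ(P)Z^\circ(Q)$. It is *degenerate* if $\ell=1$ and $a,b$ are the same site. Put
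$$\beta_L=\sup_{a,b}\sum_{\text{links from }(a,b),\ \ell\ge L}\ell^4Z^\circ(P)Z^\circ(Q).$$

A *ladder* $\Gamma$ *from* $(a,b)$ is a nonempty sequence of links $(P_j,Q_j)$, with marked vertices $y_j,b_j\in P_j$, such that:

- the first link is from $(a,b)$, and link $j+1$ is from $(y_j,b_j)$;
- no two consecutive links are degenerate.

Its weight $w(\Gamma)$ is the product of the link weights, and its size is $|\Gamma|=1+\sum_j\ell_j$. A ladder is *initial* if it is from $(0,0)$ and its first link is nondegenerate.

Each full chain determines an initial ladder, as follows. A *$j$th contact* is a pair $u\in R_{j-1}$, $v\in R_j$ such that $R_{j-1}[u,y_{j-1}]$ followed by $R_j[x_j,v]$ is forbidden. The chain condition says that a $j$th contact exists, and that $y_j\in R_j[x_j,v]$ for each one.

Fix an enumeration of all pairs of walks, and call the first $j$th contact $(u_j,v_j)$ the *witness*. Put $P_0=\{y_0\}$ and $P_j=R_j[x_j,v_j]$. Let $Q_j$ be the arm in $R_{j-1}$ leading from $P_{j-1}$ to $u_j$, and let $b_{j-1}$ be its attachment vertex. Put $b_N=y_N$. The union of all these paths is the *skeleton*. It has $|\Gamma|$ vertices.

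If $|P_{j-1}|=1$, the forbidden walk of the $j$th witness has $\ell_j$ steps, so $\ell_j\ge2$. Thus we do obtain an initial ladder. By (4),
$$\text{the full chains with ladder }\Gamma\text{ have total weight }\preceq g\,w(\Gamma).\tag{10}$$

**Proposition 5.** *For large $d$ and $0\le z\le z_c$:*

*(a) $g\le2$, and $g(z_c)=1+O(s)$.*

*(b) $\beta_L\le(CLs)^{(L-1)/2}$ for all $L\ge5$.*

*(c) The sum of $|\Gamma|^2w(\Gamma)$ over ladders from any given $(a,b)$ is at most $C$. Over initial ladders it is at most $Cs$.*

*Proof.* Let $z<z_c$, and assume for now that
$$g\le2,\qquad\beta_5\le s^{3/2}.\tag{H}$$

*Step 1: ladders.* Let $J(t)=\mathbf 1_{|t|\le1}$. The links with $|P|=i$ and $|Q|=j$ have total weight
$$(J*\tau_i*\tau_j)(b-a)\le2^{i+j}(J*D^{*(i+j)})(b-a).$$
The function $J*D$ equals $1$ at the origin and is at most $2s$ elsewhere. Hence $J*D^{*\ell}\le3s$ for $\ell\ge2$. So the nondegenerate links with $1\le\ell\le4$ have total weight $O(s)$.

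We have $|\Gamma|^2\le\prod_j4\ell_j^2$, and there are at most $\ell_j^2$ choices of $(y_j,b_j)$. Sum over the links from last to first. A nondegenerate link contributes a factor at most $Cs$, of which at most $4\beta_5$ comes from $\ell\ge5$. A degenerate link contributes at most $4g\le 8$. Since degenerate links are never consecutive, (c) follows by summing a geometric series.

*Step 2: the infrared bound.* A ladder from $(0,0)$ ending at $t$ has $1+|t|\le|\Gamma|$. Using (10), we bound $|\Pi|\le\Pi_1+\Pi_2$ as follows.

Let $\Pi_2$ be the contribution of ladders having a link with $\ell\ge5$. Step 1 gives $\sum_t(1+|t|)^2\Pi_2(t)\le Cs^{3/2}$.

For the other ladders, replace the arms by arbitrary walks with weight $2s$ per vertex, and call the resulting upper bound $\Pi_1$. It is invariant under permutations and sign changes of the coordinates. Step 1 gives $\sum_t(1+|t|)^2\Pi_1(t)\le Cs$.

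Write $\hat f(k)=\sum_tf(t)e^{ik\cdot t}$ for $k\in[-\pi,\pi]^d$. Recall that $1-\hat D(k)\ge2|k|^2/(\pi^2d)$. If $f$ has the symmetries of $\Pi_1$, then $\sum_t(k\cdot t)^2f(t)=d^{-1}|k|^2\sum_t|t|^2f(t)$. Therefore
$$\sum_t(1-\cos k\cdot t)\,|(D*\Pi)(t)|\le C|k|^2(s/d+s^{3/2})\le Cs^{1/2}(1-\hat D(k)).$$
By (9), $0<1/X=1-g-\hat\Pi(0)=1-g+O(s)$. In particular, $g\le1+Cs$. Since $\hat\tau$ is real and $1-\hat D\le2$, (9) also gives
$$\frac1{\hat\tau(k)}\ge\frac1X+(g-Cs^{1/2})(1-\hat D(k))\ge\Big(\frac{1+g}2-Cs^{1/2}\Big)(1-\hat D(k))\ge\frac{1-\hat D(k)}4 .$$

*Step 3: long links.* If $i+j\ge L$, apply (5) to remove $L$ vertices from the two arms, taking as many as possible from the first. This gives
$$\tau_i*\tau_j\le2^LD^{*L}*\tau_{i'}*\tau_{j'},\qquad i'+j'=i+j-L.$$
Each pair $(i',j')$ arises at most $L+1$ times, and $i+j\le L(1+i')(1+j')$. Also $\sum_i(1+i)^4\tau_i\le24\tau^{*5}$ by (5), because $i$ is an ordered sum of five nonnegative integers in $\binom{i+4}4$ ways. Hence, with normalized integrals over $[-\pi,\pi]^d$,
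$$\beta_L\le C^L\sup_t(J*D^{*L}*\tau^{*10})(t)\le C^L\int\frac{(1+|\hat D|/s)\,|\hat D|^L}{(1-\hat D)^{10}}.$$
The integral $\int(1-\hat D)^{-20}$ is finite for $d>40$, and is nonincreasing in $d$ by Jensen's inequality. Pairing the steps of a closed walk gives $\int\hat D^{2L}\le(2L-1)!!\,s^L\le(Ls)^L$. Now Cauchy–Schwarz gives (b).

*Step 4: removing (H).* We have shown that (H) implies the strictly stronger bounds $g\le1+Cs$ and $\beta_5\le Cs^2$. The function $\beta_5$ is a supremum of power series with nonnegative coefficients and no constant term. It is at most $24^2X^{10}$, so it is finite, convex and continuous on $[0,z_c)$. Since (H) holds at $z=0$, it holds on all of $[0,z_c)$.

Monotone convergence extends the bounds to $z_c$. Finally, (6) and $1/X=1-g+O(s)$ give $g(z_c)=1+O(s)$. ∎

## 4. Expansion in powers of $g$

Counting trees with a marked oriented edge gives
$$g-U=\tfrac12\sum_{K_1}Z(K_1),\tag{11}$$
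where $K_1$ ranges over the $2d$ single edges rooted at the origin. We expand the right side by repeated inclusion–exclusion.

### 4.1 Frames

An *extension* of a tree $K$ is a family $\mathbf T=(T_v)_{v\in K}$ of good trees, with $T_v$ rooted at the position of $v$. Identifying each root with $v$ gives a tree $K\mathbf T$, which need not be good. Write $\mathbf S\le\mathbf T$ if each $S_v$ is a subtree of $T_v$ containing the root. An extension is *trivial* if it has no edges.

A *frame* is a tree $K=K_1\mathbf S_2\cdots\mathbf S_r$, with this decomposition recorded. Here $K_1$ is as in (11), and each $\mathbf S_i$ is a nontrivial extension of the preceding tree. The edge $K_1$ has *generation* $1$, and the edges of $\mathbf S_i$ have generation $i$.

Let $\mathbf T$ extend a frame $K$. A *conflict* of $\mathbf T$ is a forbidden path in $K\mathbf T$ that uses an edge of the last generation of $K$ and no older edge. Let $f_K(\mathbf T)$ be $1$ if there is no conflict, and $0$ otherwise. Put
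$$\mathcal Z(K)=s^{\|K\|}\sum_{\mathbf T}f_K(\mathbf T)\prod_vw(T_v).$$

Deleting all but the last generation of edges splits $K$ into good trees $S$, some possibly single vertices. Then $\mathcal Z(K)$ is the product of the $Z(S)$, times a factor $s$ for each deleted edge. In particular, $\mathcal Z(K_1)=Z(K_1)$, and (5) gives
$$\mathcal Z(K)\preceq s^{\|K\|}g^{|K|},\qquad\partial\mathcal Z(K)\preceq|K|\,X\,\mathcal Z(K).\tag{12}$$

Define $\mu_K(\mathbf S)=\sum_L(-1)^{|L|}f_K(\mathbf S-L)$, where $L$ ranges over sets of non-root leaves of $\mathbf S$. Then $|\mu_K(\mathbf S)|\le2^{\|\mathbf S\|}$, and inclusion–exclusion gives
$$f_K(\mathbf T)=\sum_{\mathbf S\le\mathbf T}\mu_K(\mathbf S).$$

Call $\mathbf S$ *tight* if each of its edges lies on a conflict of $\mathbf S$. If $\mathbf S$ is not tight, some non-root leaf lies on no conflict, and so $\mu_K(\mathbf S)=0$. Summing over $\mathbf T$ gives
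$$\mathcal Z(K)=s^{\|K\|}g^{|K|}+\sum_{\mathbf S\text{ tight, nontrivial}}\mu_K(\mathbf S)\,\mathcal Z(K\mathbf S).\tag{13}$$

A frame is *tight* if all its $\mathbf S_i$ are tight. Let $\mu(K)$ be the product of their coefficients, so that $|\mu(K)|\le2^{\|K\|}$. Define
$$B_n=\tfrac12s^n\sum_{K\text{ tight},\ \|K\|=n}\mu(K).$$
Note that $B_1=\frac12$. Iterating (13) in (11) gives the formal identity
$$g-U=\sum_{n\ge1}B_ng^{n+1}.\tag{14}$$

### 4.2 Counting tight frames

Fix $\varepsilon=1/100$.

**Lemma 6.** *For $n\ge2$, $B_n$ is a polynomial in $s$ with rational coefficients, and $B_n(0)=0$. There is an absolute constant $\kappa>0$ such that, for all $n\geq2$:*

- *$|B_n(s)|\le\varepsilon^n$ for complex $|s|\le\kappa/n$;*
- *if $s=1/(2d)\le\kappa/n$, there are at most $(\varepsilon/s)^n$ tight frames with $n$ edges.*

*Proof.* Take a tight frame with $n\ge2$ edges that uses $n-j$ coordinate axes. Call an edge *repeated* if another edge has the same axis. At most $2j$ edges are repeated.

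Every edge lies on a forbidden path contained in two consecutive generations. By (R2), this path has at least two edges, of which at most one is unrepeated. So $j\ge1$, and every edge equals or meets a repeated edge whose generation differs from its own by at most one.

A *brood* is a nonempty set consisting of all edges with a given parent vertex and a given generation. A repeated edge accounts, in the way just described, for at most three parent vertices and three generations. Hence there are at most $18j$ broods. If their sizes are $k_i$, the multinomial theorem gives
$$\prod_ik_i!\ge n!/(18j)^n.$$

At each vertex, order the child edges by increasing generation, and arbitrarily within each brood. The edges of a brood have distinct directions. So one frame gives $\prod_i k_i!$ distinct plane trees labelled by generations and directions.

By tightness, a child edge at $v$ of generation $i\geq2$ either has the generation of the parent edge of $v$, or meets an edge of generation $i-1$ at $v$. Thus, if we list the parent edge and then the child edges at $v$, consecutive generations differ by $0$ or $1$. The generations are therefore determined by one bit per edge. This leaves at most $4^n2^n$ plane trees labelled by generations.

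A partition of $n$ edges into $n-j$ classes is determined by $j$ pairs of edges. So there are at most $(n^2/2)^j/j!\le(n/2)^je^n$ such partitions. We must then assign axes to the classes and signs to the edges. Consequently, the number $N_{n,j}$ of tight frames using exactly a prescribed set of $n-j$ axes satisfies
$$N_{n,j}\le8^n\cdot(n/2)^je^n\cdot(n-j)!\,2^n\cdot\frac{(18j)^n}{n!}.$$

By (R3), neither $N_{n,j}$ nor the sum $\mu_{n,j}$ of $\mu(K)$ over these frames depends on $d$ or on the prescribed set. Hence
$$B_n=\frac12\sum_{j=1}^{n-1}\mu_{n,j}\,s^n\binom d{n-j}=\frac12\sum_{j=1}^{n-1}\frac{\mu_{n,j}\,s^j}{2^{n-j}(n-j)!}\prod_{i=0}^{n-j-1}(1-2is).\tag{15}$$
This proves the first assertion.

For $|s|\le\kappa/n$ with $\kappa\le\frac12$, the product in (15) has modulus at most $2^n$. Also $|\mu_{n,j}|\le2^nN_{n,j}$. So both $|B_n(s)|$ and $s^n$ times the number of tight frames are at most
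$$\sum_{j\ge1}(Cj/n)^n\kappa^j.$$
With $a=C/\varepsilon$, we have $(Cj/n)^n=\varepsilon^n(aj/n)^n\le\varepsilon^ne^{aj}$. Any $\kappa\le e^{-a}/2$ therefore works. ∎

### 4.3 The remainder

Put $E_m=g-U-\sum_{n\le m}B_ng^{n+1}$.

**Lemma 7.** *If $\kappa$ is a sufficiently small absolute constant, then for $5\le m\le\kappa/(2s)$ and $0<z<z_c$,*
$$|\partial E_m|\le C\,2^{-m}g^2X.$$

*Proof.* Iterate (13), keeping only frames with at most $m$ edges. At a frame $K$, this replaces $f_K(\mathbf T)$ by the sum of $\mu_K(\mathbf S)$ over tight $\mathbf S\le\mathbf T$ with $\|K\mathbf S\|\le m$.

There is no error if $K$ together with all conflicts of $\mathbf T$ has at most $m$ edges. Otherwise the error is at most the sum of $2^{\|\mathbf S\|}$ over those same $\mathbf S$. Here the trivial $\mathbf S$ accounts for $|f_K(\mathbf T)-1|$.

In the latter case, add conflicts of $\mathbf T$ to $\mathbf S$ one at a time, until the total number of edges exceeds $m$. This gives tight extensions $\mathbf S\le\mathbf S'\le\mathbf S''\le\mathbf T$ such that
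$$\|K\mathbf S'\|\le m<\|K\mathbf S''\|,\qquad\mathbf S''\text{ is }\mathbf S'\text{ with one conflict added}.\tag{16}$$
We have $\sum_{\mathbf S\le\mathbf S'}2^{\|\mathbf S\|}\le3^{\|\mathbf S'\|}$ and $|\mu(K)|\le2^{\|K\|}$. Write $K'=K\mathbf S'$ and $K''=K\mathbf S''$. Summing over $\mathbf T$ and using (12), we obtain
$$E_m\preceq3^m\sum\mathcal Z(K''),\qquad\partial E_m\preceq3^mX\sum|K''|\,\mathcal Z(K'').$$
The sums run over tight frames $K$ and tight extensions $\mathbf S',\mathbf S''$ satisfying (16).

First consider $\|K''\|=n\le2m$. The frame $K''$ determines $K$ and $\mathbf S''$, and leaves at most $2^n$ choices of $\mathbf S'$. By Lemma 6 and $g\le2$, these terms contribute at most
$$3^mX\sum_{n>m}(n+1)2^n\varepsilon^ng^{n+1}\le C2^{-m}g^2X.$$

Next consider $\|K''\|>2m$. Then $K''$ is obtained by attaching a link $(P,Q)$ of length $\ell>m$ at two vertices of $K'$. We have $|K''|\le2\ell$, and (4) gives
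$$\mathcal Z(K'')\le s^{\|K'\|}g^{|K'|}Z^\circ(P)Z^\circ(Q).$$
Each tight frame $K'$ arises from at most two pairs $(K,\mathbf S')$, according to whether $\mathbf S'$ is trivial. By Lemma 6, $\sum_{K'}s^{\|K'\|}g^{|K'|}\le Cg^2$. So these terms contribute at most
$$C3^m(m+1)^2\beta_m\,g^2X.$$
Proposition 5(b) gives $\beta_m\le(C\kappa)^{(m-1)/2}$, which suffices when $\kappa$ is small. ∎

## 5. Proof of Theorem 2 and Corollary 3

### 5.1 The expansion

Put
$$\gamma_m(\rho,s)=\sum_{n=1}^m\frac{n+1}nB_n(s)\rho^n,\qquad\phi_m(\rho,s)=\log\rho-\gamma_m(\rho,s).$$
Primes denote derivatives in $\rho$. For $|s|\le\kappa/m$ and $|\rho|\le2$, Lemma 6 gives $|\rho\phi_m'-(1-\rho)|<1/100$.

By Rouché's theorem, $\phi_m'$ has a unique zero $\rho_m(s)$ in $|\rho-1|<\frac12$. It is analytic in $s$, and real for real $s$. For real $s$ we also have $\phi_m''\le-\frac14$ on $[\frac12,\frac32]$. Define
$$\psi_m(s)=\phi_m(\rho_m(s),s),\qquad\Delta_m=\psi_{m-1}-\psi_m\quad(m\ge2).$$
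Then $\psi_1=-1$ and $\Delta_m(0)=0$. Moreover,
$$|\Delta_m(s)|\le2^{-m}\qquad\text{for }|s|\le\kappa/m.\tag{17}$$
Indeed, multiply $B_m$ by a parameter in $[0,1]$. The derivative of the critical value with respect to this parameter has modulus at most $\frac{m+1}m\varepsilon^m(3/2)^m$.

Now take $s=1/(2d)$ and $m_0=\lfloor\kappa/(2s)\rfloor$. Apply $\partial$ to the definition of $E_{m_0}$ and divide by $g\chi$. Since $gX/\chi=g+g/\chi\le3$, Lemma 7 gives
$$\frac{d\log z}{dg}=\frac1\chi=\phi_{m_0}'(g,s)+O(2^{-m_0})\qquad(0<z<z_c).\tag{18}$$
We have $\log z-\phi_{m_0}(g,s)\to0$ as $z\to0$. Integrating (18) therefore gives $\log z_c=\phi_{m_0}(g(z_c),s)+O(2^{-m_0})$.

Letting $z\uparrow z_c$ in (18) and using (6) gives $\phi'_{m_0}(g(z_c),s)=O(2^{-m_0})$. Since $g(z_c)=1+O(s)$, it follows that $g(z_c)=\rho_{m_0}(s)+O(2^{-m_0})$. Therefore
$$\log\frac{\lambda_d}{2de}=-1-\log z_c=\sum_{m=2}^{m_0}\Delta_m(s)+O(2^{-m_0}).$$

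By (17) and Cauchy's estimate, $|[s^j]\Delta_m|\le2^{-m}(m/\kappa)^j$. So we may define $c_j=\sum_{m\ge2}[s^j]\Delta_m$. Put $x_m=ms/\kappa$. The left side of (2) has three sources:

- For $m\le m_0$ we have $x_m\le\frac12$. The terms of $\Delta_m$ of degree at least $M$ sum to at most $2\cdot2^{-m}x_m^M$.
- For $m>m_0$ we have $x_m>\frac12$. The terms of degree below $M$ sum to at most $2\cdot2^{-m}(2x_m)^M$.
- The error $O(2^{-m_0})$ is at most $C2^{-m}(2x_m)^M$ with $m=m_0+1$.

The total is at most $C\sum_m2^{-m}(2ms/\kappa)^M\le C^MM!\,s^M$. This proves (2).

### 5.2 The coefficients

Let $\gamma$ be the formal series $\lim_m\gamma_m$. The calculation leading to (18), applied to (14), gives $g=ze^{\gamma(g,s)}$. By Lagrange inversion,
$$n^2A_ns^{n-1}=[\rho^{n-1}]e^{n\gamma(\rho,s)}.\tag{19}$$
Since $\gamma(\rho,0)=\rho$, this shows that $p_n$ is a polynomial with $p_n(0)=1$.

Write $\gamma=\rho+\sum_{j\ge1}s^jh_j(\rho)$. Lemma 6 gives $|[s^j]B_n|\le\varepsilon^n(n/\kappa)^j$, so each $h_j$ converges for $|\rho|<1/\varepsilon$. Fix $M$ and put $\tilde\gamma=\rho+\sum_{j\le M}s^jh_j$. For small complex $s$, let $\tilde\rho(s)$ be the critical point of $\log\rho-\tilde\gamma$ near $1$, and let $\tilde\psi(s)$ be the critical value.

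By implicit differentiation, each $[s^j]\tilde\psi$ with $1\le j\le M$ is a universal rational polynomial in finitely many derivatives of $h_1,\dots,h_j$ at $1$. The same polynomial, evaluated on the truncations of these series at degree $m$, gives $[s^j]\psi_m$. Letting $m\to\infty$ shows that
$$c_j=-[s^j]\tilde\psi\qquad(1\le j\le M).\tag{20}$$

Compute $I_n(s)=[\rho^{n-1}]e^{n\tilde\gamma}$ by Cauchy's formula on the circle $\rho=\tilde\rho(s)e^{i\theta}$:
$$I_n(s)=\frac{\tilde\rho(s)\,e^{-n\tilde\psi(s)}}{2\pi}\int_{-\pi}^{\pi}e^{i\theta}e^{-n\theta^2q(\theta,s)}\,d\theta .$$
Here $q$ is continuous, and $\operatorname{Re}q(\theta,0)=(1-\cos\theta)/\theta^2>0$. By Laplace's method, $\sqrt n\,e^{n\tilde\psi(s)}I_n(s)$ converges to a nonzero limit, uniformly for small complex $s$. Hence
$$\tfrac1n\log\big(I_n(s)/I_n(0)\big)\to\tilde\psi(0)-\tilde\psi(s)$$
uniformly near $0$. By (19), $I_n(s)/I_n(0)$ agrees with $p_n(s)$ through order $M$. Together with (20), this proves (3).

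Now consider polycubes, tree polycubes or lattice trees. Every forbidden walk is closed or self-avoiding. If an axis occurs only once in such a walk, its step is neither first nor last, since otherwise the rest of the walk would be closed.

Thus, in a tight frame with at least two edges, every unrepeated edge meets a repeated edge at each of its ends. In particular it has a repeated child edge, so $n\le4j$ in (15). Each $h_j$ is therefore a rational polynomial, and (20) shows that $c_j\in\mathbb Q$. This completes the proof of Theorem 2. ∎

### 5.3 Proof of Corollary 3

For these three families, the observation just made shows that a tight frame with $j=1$ has two or three edges.

With two edges it is a closed two-step walk. There are $4d$ such frames, each with $\mu=-1$, so $B_2=-s$.

With three edges it is a forbidden path along three sides of a unit square, with one of its six oriented edges as $K_1$. Again $\mu=-1$. Let $u$ be the number of such forbidden paths in a square. Thus $u=0,3,4$ for lattice trees, polycubes and tree polycubes respectively. Then $B_3=-3us^3\binom d2+O(s^2)$, and
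$$h_1(\rho)=-\tfrac32\rho^2-\tfrac u2\rho^3,\qquad c_1=h_1(1)=-\tfrac{3+u}2 .$$
This proves the claim for tree polycubes.

For polycubes, $A_n=\sum_i\binom di\mathrm{DX}(n,i)$, where $\mathrm{DX}(n,i)$ counts $n$-cell polycubes in $\mathbb Z^i$ that use all $i$ axes. The following formulas are proved in [3, 2]:
$$\mathrm{DX}(n,n-1)=2^{n-1}n^{n-3},\qquad \mathrm{DX}(n,n-2)=2^{n-3}n^{n-5}(n-2)(2n^2-6n+9),$$
$$\mathrm{DX}(n,n-3)=\tfrac13\,2^{n-6}n^{n-7}(n-3)(12n^5-104n^4+360n^3-679n^2+1122n-1560).$$
Substituting gives
$$[s]p_n=\frac{(n-1)(n-2)(9-6n)}{2n^2}=-3n+\frac{27}2+O(1/n),$$
$$[s^2]p_n=\frac{(n-1)(n-2)(n-3)(108n^3-463n^2+1122n-1560)}{24n^4}=\frac92n^2-\frac{1111}{24}n+O(1).$$
By (3), $c_1=-3$ and $c_2=-\frac{1111}{24}+\frac{81}2=-\frac{139}{24}$. Exponentiating (2) gives
$$\lambda_d=2de\Big(1-3s-\frac{31}{24}s^2+O(s^3)\Big),$$
which is (1). ∎

## 6. Proof of Theorem 1

Put $\zeta=z/z_c$. Let $W$ be the Banach algebra of power series $f=\sum_n f_n\zeta^n$ with $\|f\|_W=\sum_n|f_n|<\infty$. In this section, arguments of series refer to $\zeta$. By (10) and Proposition 5,
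$$g\in W,\qquad\sum_t(1+|t|)^2\|\Pi(t)\|_W\le Cs.\tag{21}$$

### 6.1 The second expansion

**Lemma 8.** *There is $\Lambda\in W$ with $\|\Lambda\|_W\le Cs$ such that $\partial\sum_t\Pi(t)=X\Lambda$.*

*Proof.* The left side is the signed weight of full chains with a marked vertex $t$ in one of their trees $R_j$. Let $a$ be the skeleton vertex nearest to $t$ in $R_j$. If $t\ne a$, cut the first edge $ax$ of $R_j[a,t]$. This detaches a piece $(R,x,t)$ at $a$. What remains is a full chain $\mathcal C$ with the same witnesses.

Conversely, fix a full chain $\mathcal C$ and a skeleton vertex $a\in R_j$. Attaching a piece $(R,x,t)$ at $a$ gives a full chain with the same witnesses exactly when no new vertex $v$ forms, with a vertex of $\mathcal C$, any of the following:

- a forbidden path in the enlarged $R_j$;
- an $i$th contact, for $i\in\{j,j+1\}$, whose path in $R_i$ avoids $y_i$;
- a contact that precedes the corresponding witness.

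Given $\mathcal C$ and $a$, each condition depends only on the walk traced by $R[x,v]$. So the allowed pieces are those that do not hit a certain obstacle $\mathcal E(\mathcal C,a)$. By (R2), every walk in this obstacle ends within distance one of a vertex of $\mathcal C$.

By (8), the allowed attachments, including the empty one, have total weight $X\sum_t\Psi_{a,\mathcal E(\mathcal C,a)}(t)$. This proves the identity, with $\Lambda$ the signed weight of triples $(\mathcal C,a,\mathcal C')$ in which $\mathcal C'$ is a chain for $(a,\mathcal E(\mathcal C,a))$.

It remains to bound the total weight of these triples at $z_c$. Let $\Gamma$ be the ladder of $\mathcal C$. There are $|\Gamma|$ choices of $a$, so the triples with $\mathcal C'$ empty contribute at most $g\sum_\Gamma|\Gamma|w(\Gamma)$.

If $\mathcal C'$ is nonempty, choose a hitting path $P_1'$ in its first piece. Choose also a vertex $u$ of $\mathcal C$ within distance one of the tip of $P_1'$. The vertex $u$ is the tip of an arm $Q_1'$ attached at some skeleton vertex $b$. The link $(P_1',Q_1')$, followed by the links given by the witnesses within $\mathcal C'$, forms a ladder $\Gamma'$ from $(a,b)$.

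By (4), the triples with given $\Gamma,a,b,\Gamma'$ have total weight at most $g\,w(\Gamma)w(\Gamma')$. Applying both parts of Proposition 5(c) gives
$$\|\Lambda\|_W\le C\sum_{\Gamma\text{ initial}}|\Gamma|^2w(\Gamma)\le Cs.\qquad∎$$

### 6.2 The singularity

Put $H=g+\sum_t\Pi(t)$ and $V=H+\Lambda$. Both lie in $W$ and have no constant term. By (9), $1/X=1-H$ and $\chi=XH$. Lemma 8 gives $\partial H=XV$. Hence
$$\partial X=X^3V,\qquad\partial(X^{-2})=-2V.\tag{22}$$
By (6), $X^{-2}=(1-H)^2$ vanishes at $\zeta=1$. Writing $V=\sum_{k\geq1} V_k\zeta^k$ and integrating, we obtain
$$X^{-2}=(1-\zeta)F,\qquad F=2\sum_{k\ge1}V_k\,\frac{1+\zeta+\dots+\zeta^{k-1}}k .\tag{23}$$
The map $V\mapsto F$ is bounded on $W$, and $F(1)=2V(1)=2+O(s)$.

We claim that $F$ has no zero in the closed unit disc when $d$ is large. Let
$$\mathcal T(\zeta)=\sum_{k\ge1}\frac{k^{k-1}}{k!}e^{-k}\zeta^k$$
be Cayley's tree function. It satisfies $\mathcal T(1)=1$ and $\partial(1-\mathcal T)^2=-2\mathcal T$.

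By Theorem 2, $z_c\to1/e$ and $p_k(s)\to1$ as $d\to\infty$. So each coefficient of $g$, as a series in $\zeta$, tends to the corresponding coefficient of $\mathcal T$. These coefficients are nonnegative, and their sum tends to $1$ by Proposition 5(a). Scheffé's lemma gives $g\to\mathcal T$ in $W$.

By (21) and Lemma 8, $V\to\mathcal T$ in $W$ as well. Hence $F$ converges uniformly on the closed disc to $(1-\mathcal T)^2/(1-\zeta)$. This limit is continuous and equals $2$ at $\zeta=1$. It is nonzero elsewhere, because all coefficients of $\mathcal T$ are positive and so $|\mathcal T(\zeta)|<1$ for $\zeta\neq1$. The claim follows.

By Wiener's lemma, $F$ is invertible in $W$. The path $F(r\zeta)$, $0\le r\le1$, joins $1$ to $F$ through invertible elements, so $F$ has a logarithm in $W$. Thus (22) and (23) give
$$\partial X=(1-\zeta)^{-3/2}\,F^{-3/2}V,\qquad F^{-3/2}V\in W.\tag{24}$$

### 6.3 Extracting coefficients

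For $\alpha\ge1$, the coefficients of $(1-\zeta)^{-\alpha}$ are nondecreasing and asymptotic to $n^{\alpha-1}/\Gamma(\alpha)$. Dominated convergence therefore gives, for every $f\in W$,
$$[\zeta^n]\,(1-\zeta)^{-\alpha}f=(f(1)+o(1))\,\frac{n^{\alpha-1}}{\Gamma(\alpha)}.\tag{25}$$
Applying this to (24) yields
$$n^3A_ns^{n-1}z_c^n\sim\sqrt{\frac n{2\pi V(1)}} .$$
This is the formula for $A_n$, with $K_d=s/\sqrt{2\pi V(1)}$.

For the second assertion, write $\langle f\rangle=\sum_t|t|^2f(t)$. Since $D$ and $\tau$ are even, (9) and $\tau=\delta+D*G$ give
$$\chi+\langle G\rangle=\langle\tau\rangle=X^2\big(H+\langle\Pi\rangle\big)=(1-\zeta)^{-1}F^{-1}\big(H+\langle\Pi\rangle\big).$$
By (21), the series $H+\langle\Pi\rangle$ lies in $W$, and its value at $\zeta=1$ is some $\sigma^2=1+O(s)$. We have just shown that $[\zeta^n]\chi\sim(2\pi V(1)n)^{-1/2}$. So (25) gives $[\zeta^n]\langle G\rangle\to\sigma^2/(2V(1))$. The mean square distance between two uniform vertices of a uniform good tree is therefore
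$$\frac{[\zeta^n]\langle G\rangle}{[\zeta^n]\chi}\sim\sigma^2\sqrt{\frac{\pi n}{2V(1)}} .$$

For the site families, these vertices are the cells. For the bond families, root the tree at a vertex nearest to its centre of mass, and match each other vertex with its parent edge. Removing the root changes the variance of the positions by a factor $1+O(1/n)$. Passing to edge midpoints changes their standard deviation by at most $\frac12$. So the same asymptotics hold for edges. ∎
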